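\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cell}{\mathfrak C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathsf P}

\begin{document}

\title{Effective mass theorems for interacting bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive effective mass nonlinear Schr\"odinger equations from the dynamics of $N$ bosons in $\R^3$, in the Gross-Pitaevskii scaling and in a periodic potential of period $\e$. At the bottom of the spectrum the derivation needs only bounds on the energy per particle and on the spatial variance, and it holds for every relation between $N\to\infty$ and $\e\to0$. The coupling constant is given by a two-body cell problem depending on $\lim N\e$. It equals the constant obtained by homogenizing the Gross-Pitaevskii equation if and only if $N\e\to\infty$. For an arbitrary simple Bloch eigenvalue, where the energy is not coercive and the effective mass tensor may have any signature, we derive the effective equation when $N$ exceeds a fixed power of $1/\e$.
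\end{abstract}
\maketitle

\section{Introduction}

A Bose-Einstein condensate in an optical lattice moves, on large scales, like a gas with a modified mass and a modified interaction, cf.\ \cite{MO}. The usual explanation starts from the \emph{Gross-Pitaevskii equation}
\begin{equation}\label{gp}
i\partial_t\varphi=-\Delta\varphi+\frac1{\e^2}V_\Gamma\Big(\frac x\e\Big)\varphi+U(x)\varphi+8\pi a|\varphi|^2\varphi,\qquad x\in\R^3 .
\end{equation}
Here $V_\Gamma$ is periodic with respect to a lattice $\Gamma$, whose cell $\cell$ has volume one, $U$ is an external potential, and $a$ is the scattering length. Let $E_n(k)$ and $\chi_n(y,k)$ be the Bloch eigenvalues and normalized eigenfunctions. Sparber \cite{Sp} showed that for well-prepared wave packets built on $\chi_n(x/\e,k_0)e^{ik_0\cdot x/\e}$, the envelope obeys, as $\e\to0$, the \emph{effective mass NLS}
\begin{equation}\label{eff}
i\partial_tf=-\diverg(A\nabla f)+Uf+g|f|^2f,
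\end{equation}
with
\begin{equation}\label{coef}
A=\tfrac12D^2E_n(k_0),\qquad g=8\pi a\int_\cell|\chi_n(y,k_0)|^4dy .
\end{equation}
See \cite{AP,PR} for the linear theory, and \cite{BSTU,DR,GMS} for later nonlinear results.

Equation \eqref{gp} is itself only a limit. The gas is governed by the Hamiltonian
\begin{equation}\label{HN}
H_N=\sum_{j=1}^N\Big(-\Delta_j+\frac{V_\Gamma(x_j/\e)-E_1(0)}{\e^2}+U(x_j)\Big)+\sum_{i<j}w_N(x_i-x_j),
\end{equation}
acting on symmetric functions in $L^2(\R^{3N})$. Here $w_N(x)=N^2w(Nx)$, and $w\ge0$ has scattering length $a$, that is, $8\pi a=\inf\int(2|\nabla\omega|^2+w(1-\omega)^2)$ over $\omega\in C_c^\infty(\R^3)$. Our aim is to decide whether \eqref{eff} follows from \eqref{HN}, and with which coefficients.

There are three lengths in the problem: the size $1$ of the cloud, the lattice spacing $\e$, and the range $1/N$ of the interaction. Thus $\lambda=N\e$ compares the lattice with the atoms. If $\lambda$ is fixed, then dilating by $N$ makes both the lattice potential and the interaction independent of $N$. This is the regime of a given atomic species in a given lattice. It is excluded by any argument which first sends $N\to\infty$.

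For a fixed one-body operator, the Gross-Pitaevskii equation was derived by Erd\H os, Schlein and Yau \cite{ESY1,ESY2}, and with rates in \cite{BOS,BS,Pi}. The Gronwall exponents in the quantitative results involve higher Sobolev norms of the condensate, which here are negative powers of $\e$. Such bounds can only reach $\e^{-1}$ at most logarithmic in $N$. Joint limits are known for strong confinement, cf.\ \cite{BT}, where no homogenization occurs. Physicists have predicted that a lattice changes two-body scattering once its spacing is comparable to the scattering length \cite{FBZ,WO}. For the discrete Bose-Hubbard gas, a lattice scattering length was recently shown to determine the ground state energy \cite{MNW}. We know of no earlier derivation of effective mass dynamics from \eqref{HN} in the regimes considered below.

To state the results, let $\chi=\chi_1(\cdot,0)>0$, $m=\chi^2$, $\chi_\e=\chi(\cdot/\e)$ and $A_1=\frac12D^2E_1(0)$. For $0<\lambda<\infty$ define
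\begin{equation}\label{g}
g(\lambda)=\inf_\omega\frac1{\lambda^3}\int_{\lambda\cell}\int_{\R^3}\Big(|\nabla_X\omega|^2+|\nabla_Y\omega|^2+w(X-Y)(1-\omega)^2\Big)m\Big(\frac X\lambda\Big)m\Big(\frac Y\lambda\Big)dX\,dY .
\end{equation}
The infimum runs over smooth real $\omega(X,Y)$ which vanish for large $|X-Y|$ and are invariant under simultaneous translation of $X$ and $Y$ by $\lambda\Gamma$. We also set
\[
g(0)=\inf_{\omega\in C_c^\infty}\int_{\R^3}\big(2\nabla\omega\cdot A_1\nabla\omega+w(1-\omega)^2\big),\qquad g(\infty)=8\pi a\int_\cell m^2 .
\]
Note that $g(\infty)$ is the constant in \eqref{coef}. Let $\Sigma=\{u\in H^1(\R^3):|x|u\in L^2\}$. We write $\gamma_N^{(\ell)}(t)$ for the $\ell$-particle density matrix of $e^{-itH_N}\psi_N$, normalized to trace one, and $\|\cdot\|_{\rm tr}$ for the trace norm. The standing hypotheses on $V_\Gamma$ and $w$ are in Assumption \ref{ass}.

\begin{theorem}[Bottom of the spectrum]\label{th1}
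Let $U\ge0$ be smooth, with bounded derivatives of all orders $\ge2$. Let $N\to\infty$, $\e=\e_N\to0$ and $N\e\to\lambda\in[0,\infty]$. Denote by $\cT_t$ the flow on $\Sigma$ of \eqref{eff} with $A=A_1$ and $g=g(\lambda)$. Let $\psi_N$ be normalized and symmetric, with
\begin{equation}\label{hyp}
\la\psi_N,H_N\psi_N\ra\le CN,\qquad \|x_1\psi_N\|\le C .
\end{equation}
Then there are a subsequence and a probability measure $\sP$ on $\{u\in\Sigma:\|u\|_2=1\}$ such that, for all $t\in\R$ and $\ell\ge1$,
\begin{equation}\label{conv}
\Big\|\gamma_N^{(\ell)}(t)-\int|\chi_\e\cT_tu\ra\la\chi_\e\cT_tu|^{\otimes\ell}\,d\sP(u)\Big\|_{\rm tr}\longrightarrow0 .
\end{equation}
In particular, suppose that $\|\gamma_N^{(1)}(0)-|\chi_\e f_I\ra\la\chi_\e f_I|\|_{\rm tr}\to0$ for some normalized $f_I$. Then $f_I\in\Sigma$, and \eqref{conv} holds for the whole sequence with $\sP=\delta_{f_I}$.

The function $g$ is continuous on $[0,\infty]$. If $V_\Gamma$ is not constant, then $g(\lambda)<g(\infty)$ for every $\lambda\in[0,\infty)$.
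\end{theorem}

Hence the effective mass is always the expected one, whereas the coupling in \eqref{coef} is correct \emph{exactly} when $N\e\to\infty$. The data need neither homogenization correctors nor pair correlations. For example, the normalization of $(\chi_\e f_I)^{\otimes N}$ is admissible for every normalized $f_I\in\Sigma$.

A condensate at any other point of the band structure lies an energy of order $\e^{-2}$ per particle above the ground state, so conservation of energy gives no uniform control. Our second result covers this situation.

\begin{theorem}[Arbitrary Bloch bands]\label{th2}
Let $E_n(k_0)$ be a simple eigenvalue, and let $U\in\mathcal S(\R^3)$ be real. Assume that $\nabla E_n(k_0)=0$ or that $U=0$. Let $f\in C([0,T];\mathcal S(\R^3))$ be a normalized solution of \eqref{eff}, \eqref{coef}, and put
\[
v^\e(t,x)=f\Big(t,x-\frac t\e\nabla E_n(k_0)\Big)\chi_n\Big(\frac x\e,k_0\Big)e^{ik_0\cdot x/\e}.
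\]
Let $\psi_N$ be the normalization of $v^\e(0)^{\otimes N}$. Then, for small $\e$ and all $N\ge\ell$,
\[
\sup_{0\le t\le T}\big\|\gamma_N^{(\ell)}(t)-|v^\e(t)\ra\la v^\e(t)|^{\otimes\ell}\big\|_{\rm tr}\le C_\ell\big(\e+\e^{-1}N^{-1/192}\big).
\]
\end{theorem}

No sign is imposed on $A$. Thus repulsive atoms give rise to a focusing equation at a nondegenerate band maximum, and to a non-elliptic one at a saddle point. The exponent $1/192$ is an artifact of the proof. We do not determine the sharp relation between $N$ and $\e$ for general bands, and Theorem \ref{th1} comes without a rate.

For Theorem \ref{th1} we apply the oscillating test function method of homogenization theory to the many-body hierarchy, using the two-body scattering solution as a corrector. This identifies the nonlinearity from the first moment of the energy alone. The limit is then treated through de Finetti measures and a Liouville equation, following the ideas of \cite{ALR,CHPS}. For Theorem \ref{th2} we prove a Gross-Pitaevskii estimate whose Gronwall exponent depends only on $\|\varphi\|_\infty$. It combines Pickl's counting method \cite{Pi}, an inequality of \cite{ESY1}, a completion of squares in the spirit of \cite{BBCO,BFS}, and the commutator device of Lieb and Yamazaki \cite{LY}.

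Section \ref{s2} collects notation and known facts. Section \ref{s3} contains the one-body and two-body expansions. Theorem \ref{th1} is proved in Section \ref{s4}, and Theorem \ref{th2} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\begin{assumption}\label{ass}
$V_\Gamma$ is smooth, real and $\Gamma$-periodic. The interaction $w\ge0$ is bounded, radial, compactly supported, and not zero almost everywhere.
\end{assumption}

We put $W=Nw_N$, so that $\|W\|_1=\|w\|_1$. Subscripts indicate variables, as in $W_{12}=W(x_1-x_2)$. Scalar products are antilinear in the first argument.

\subsection{Bloch's eigenvalue problem}
The $E_n(k)$ are the eigenvalues of $H_\Gamma(k)=(-i\nabla_y+k)^2+V_\Gamma$ on $L^2(\R^3/\Gamma)$. Near a point where $E_n$ is simple, $E_n$ and $\chi_n$ can be taken smooth in $k$. The lowest eigenvalue $E_1(0)$ is simple, and $m$ is smooth and positive with mean one. Moreover, $A_1$ is the homogenized matrix of $-\diverg(m\nabla)$, cf.\ \cite{BLP}:
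\begin{equation}\label{cellpb}
(A_1)_{ij}=\int_\cell m(\delta_{ij}+\partial_ic_j),\qquad \diverg\big(m\nabla(y_j+c_j)\big)=0,\quad c_j\text{ periodic}.
\end{equation}
In particular $0<A_1\le{\rm Id}$.

Let $m_\e=\chi_\e^2$ and $\mathfrak h=L^2(\R^3,m_\e dx)$. The substitution $\psi=\chi_\e^{\otimes N}F$ turns $H_N$ into
\[
\sum_jh_j+\sum_{i<j}w_N(x_i-x_j),\qquad h=\cL+U,\qquad \cL=-m_\e^{-1}\diverg(m_\e\nabla),
\]
acting on $\mathfrak h^{\otimes N}$. We use this representation in Section \ref{s2.3} and Section \ref{s4}, and write $\cH=H_N/N$. Scalar products involving a limiting function $u$ are always unweighted.

\subsection{Solutions of the effective equation}
We recall the following for $U$ as in Theorem \ref{th1}, $A=A_1$ and $g\ge0$.

\begin{lemma}\label{nls}
Equation \eqref{eff} has a global flow $\cT_t$ on $\Sigma$, which is $L^2$-Lipschitz on bounded subsets of $\Sigma$. Every weakly continuous distributional solution $u\in L^\infty(0,T;H^1)\cap L^2(0,T;\Sigma)$ with $u(0)\in\Sigma$ equals $\cT_tu(0)$.
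\end{lemma}

\begin{proof}
A linear change of variables reduces to $A={\rm Id}$. Global existence in $\Sigma$, with bounds on bounded sets, and local-in-time Strichartz estimates can be found in \cite{Ca}. A solution as above has $\partial_tu\in L^2(0,T;\Sigma^*)$, so it satisfies Duhamel's formula. For two solutions on a short interval $I$, the norm of the difference in $L^\infty L^2\cap L^{8/3}L^4$ is at most
\[
C\|u(0)-\tilde u(0)\|_2+C|I|^{1/4}\big(\|u\|_{L^\infty L^4}^2+\|\tilde u\|_{L^\infty L^4}^2\big)\|u-\tilde u\|_{L^{8/3}L^4}.
\]
This gives the remaining claims.
\end{proof}

\subsection{Envelope laws}\label{s2.3}
For a function $\alpha$ of $\ell$ variables, let $\alpha^\dagger F\in\mathfrak h^{\otimes(N-\ell)}$ be the partial scalar product of $\alpha$ with $F$ in the first $\ell$ variables. Let $\tilde\gamma_N^{(\ell)}=(\chi_\e^{-1})^{\otimes\ell}\gamma_N^{(\ell)}(\chi_\e^{-1})^{\otimes\ell}$, viewed on the unweighted space $L^2(\R^{3\ell})$.

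Under \eqref{hyp}, $\Tr(1-\Delta_1+|x_1|^2)\tilde\gamma_N^{(\ell)}\le C_\ell$. By symmetry, these operators are therefore relatively compact in trace norm. We have $\tilde\gamma_N^{(\ell)}=\Tr_{\ell+1}(m_\e(x_{\ell+1})\tilde\gamma_N^{(\ell+1)})$, and $m_\e\to1$ in the weak operator topology. So a limiting family is consistent under partial traces and has trace one. By the quantum de Finetti theorem \cite{HM}, every such bosonic family is of the form $\int|u\ra\la u|^{\otimes\ell}d\sP$, for a unique phase-invariant probability measure $\sP$ on the unit sphere of $L^2$. We call $\sP$ the \emph{envelope law} of the subsequence. It satisfies $\int\|u\|_\Sigma^2\,d\sP\le C$.

If $m_\e^{\otimes\ell}\alpha_N\rightharpoonup\alpha$ and $m_\e^{\otimes\ell}\beta_N\rightharpoonup\beta$ in $L^2(\R^{3\ell})$, trace norm convergence gives
\begin{equation}\label{lim}
\la\beta_N^\dagger F,\alpha_N^\dagger F\ra\longrightarrow\int\overline{\la\beta,u^{\otimes\ell}\ra}\,\la\alpha,u^{\otimes\ell}\ra\,d\sP(u).
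\end{equation}

We shall also use the \emph{superposition principle} \cite[Theorem 7.1]{AT}. Let $(\sP_t)_{t\in[0,T]}$ be a weakly continuous family of probability measures on $\R^{\mathbb N}$. Suppose that it solves the continuity equation for a Borel vector field $X$, tested against smooth cylinder functions, and that each component of $X$ is in $L^1(d\sP_t\,dt)$. Then the $\sP_t$ are the time marginals of a probability measure on curves whose coordinates are absolutely continuous and solve $\dot u=X(u)$.

\section{Multiple scales expansions}\label{s3}

\subsection{The two-body corrector}
For $\mu>0$, let $\omega(x,y)$ be the bounded solution on $\R^6$ of
\begin{equation}\label{om}
(\cL_x+\cL_y+\mu)\,\omega=w_N(x-y)(1-\omega),
\end{equation}
and put $\eta=N\omega$. It is unique, by an exponentially weighted energy estimate. Hence it is symmetric, and invariant under simultaneous translations by $\e\Gamma$. Let $Y_\mu(x)=e^{-c\sqrt\mu|x|}/|x|$, with $c>0$ small.

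\begin{lemma}\label{corr}
With constants independent of $N,\e,\mu$, we have $0\le\omega\le1$ and
\begin{equation}\label{eta}
\eta(x,y)\le C(Y_\mu*W)(x-y),\qquad \sup_x\int\eta(x,y)^2dy\le C\mu^{-1/2}.
\end{equation}
Moreover, the number
\[
g_{N,\mu}:=\e^{-3}\int_{\e\cell}\int_{\R^3}\mu\eta\,m_\e(x)m_\e(y)\,dx\,dy
\]
satisfies $0\le g_{N,\mu}-g(N\e)\le C\sqrt\mu/N$.
\end{lemma}

\begin{proof}
We have $\omega=\int_0^\infty e^{-t(\cL_x+\cL_y+\mu+w_N)}w_N\,dt\ge0$, and $1$ is a supersolution. The kernel of $e^{-t\cL}$ is at most $Ct^{-3/2}e^{-c|x-x'|^2/t}$, with constants depending only on the bounds of $m$ (Aronson's estimate, cf.\ \cite[Chapter 3]{Da}). Dropping $w_N\ge0$ from the exponent and integrating in $t$ gives \eqref{eta}.

Put $\lambda=N\e$ and $\sigma=\mu/N^2$. Let $G(\lambda,\sigma)$ be the infimum in \eqref{g} with $\sigma\omega^2$ added inside the bracket. In the variables $X=Nx$, $Y=Ny$, equation \eqref{om} is its Euler-Lagrange equation. Testing the equation with $\omega$ and with $1$ gives
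\begin{equation}\label{Gform}
G(\lambda,\sigma)=\int_\cell\int_{\R^3}w(r)\big(1-\omega(\lambda s+r,\lambda s)\big)\,m\Big(s+\frac r\lambda\Big)m(s)\,dr\,ds=g_{N,\mu}.
\end{equation}
Use this minimizer as a trial function for $G(\lambda,2\sigma)$. By \eqref{eta}, we get $G(\lambda,2\sigma)-G(\lambda,\sigma)\le C\sqrt\sigma$. Also $G(\lambda,\sigma)\downarrow g(\lambda)$ as $\sigma\downarrow0$, by definition. A dyadic summation yields
\begin{equation}\label{Gg}
0\le G(\lambda,\sigma)-g(\lambda)\le C\sqrt\sigma. \qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{cont}
The assertions on $g$ in Theorem \ref{th1} hold.
\end{proposition}

\begin{proof}
Define $G(0,\sigma)$ and $G(\infty,\sigma)$ by adding the same mass term to the variational problems for $g(0)$ and for $8\pi a$. Then \eqref{Gg} holds on all of $[0,\infty]$. So it suffices to prove that $G(\cdot,\sigma)$ is continuous for fixed $\sigma>0$.

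Let $\lambda_j\to\lambda$. The correctors solve uniformly elliptic divergence-form equations with bounded right-hand sides. By the Caccioppoli and De Giorgi-Nash estimates, they and their translates are bounded in $H^1_{\rm loc}$ and locally equicontinuous. We identify their limits, using the uniqueness of bounded solutions.

If $0<\lambda<\infty$, the coefficients converge locally uniformly. If $\lambda=\infty$, fix $s\in\cell$ and translate by $(\lambda_js,\lambda_js)$. The coefficients then converge locally uniformly to the constant $m(s)^2$, and the limit is the corrector without lattice. If $\lambda=0$, periodic homogenization in $\R^6$ applies. By \eqref{cellpb}, the homogenized matrix of $m\otimes m$ is $A_1\oplus A_1$. The limit is thus the function of $X-Y$ which solves $(-2\diverg A_1\nabla+\sigma)\omega=w(1-\omega)$. In each case, passing to the limit in \eqref{Gform} gives $G(\lambda,\sigma)$.

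If $V_\Gamma$ is not constant, then neither is $m$, and $g(0)\le8\pi a<g(\infty)$. For $0<\lambda<\infty$, let $\omega^0\in\dot H^1(\R^3)$ be the minimizer defining $8\pi a$. By density we may use $\omega^0(X-Y)$ in \eqref{g}, which gives
\[
g(\lambda)\le\int\big(2|\nabla\omega^0|^2+w(1-\omega^0)^2\big)(r)\int_\cell m\Big(s+\frac r\lambda\Big)m(s)\,ds\,dr .
\]
The inner integral is strictly less than $\int_\cell m^2$ unless $r/\lambda$ is a period of $m$. The periods form a proper closed subgroup of $\R^3$, hence a null set.
\end{proof}

\subsection{One-body expansions}

\begin{lemma}\label{test}
For $\zeta\in C_c^\infty(\R^3)$ there are smooth $\zeta^\e$, supported in the support of $\zeta$, such that uniformly in $x$,
\[
\zeta^\e=\zeta+O(\e),\qquad\nabla\zeta^\e=O(1),\qquad\cL\zeta^\e=-\diverg(A_1\nabla\zeta)+O(\e).
\]
\end{lemma}

\begin{proof}
Take $\zeta^\e=\zeta+\e c_j(x/\e)\partial_j\zeta+\e^2c_{ij}(x/\e)\partial_{ij}\zeta$, summed over $i,j$, where
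\[
-\diverg(m\nabla c_{ij})=m(\delta_{ij}+\partial_ic_j)+\partial_i(mc_j)-m(A_1)_{ij}.
\]
The right-hand side has mean zero by \eqref{cellpb}.
\end{proof}

The next lemma is a form of the theorem of \cite{Sp} for data without correctors. Estimates of this kind are obtained in \cite{BSTU,DR} through algebra norms in Bloch variables. We give a short proof of the version that we need.

\begin{lemma}\label{one}
In the setting of Theorem \ref{th2}, let $\varphi$ solve \eqref{gp} with datum $v^\e(0)/\|v^\e(0)\|_2$. For small $\e$ and $0\le t\le T$,
\[
\|e^{itE_n(k_0)/\e^2}\varphi-v^\e\|_2\le C\e,\qquad \|\nabla^j\varphi\|_{L^2\cap L^\infty}\le C\e^{-j}\quad(j=0,1,2).
\]
\end{lemma}

\begin{proof}
Let $D=-i\nabla_x$ and $E=E_n(k_0)$. We seek $\varphi=e^{ik_0\cdot x/\e-itE/\e^2}\Psi(t,x,x/\e)$, where $\Psi(t,x,y)$ is periodic in $y$ and solves
\begin{equation}\label{lift}
i\partial_t\Psi=\e^{-2}\big(H_\Gamma(k_0+\e D)-E\big)\Psi+U(x)\Psi+8\pi a|\Psi|^2\Psi .
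\end{equation}
With $\hat\Psi$ the Fourier transform in $x$, define
\[
\|\Psi\|_{\mathcal X}^2=\int\la\xi\ra^{16}\big\|e^{i\e\xi\cdot y}\hat\Psi(\xi,y)\big\|^2_{H^4(\cell)}\,d\xi .
\]
The following facts hold uniformly in $\e\le1$. The space $\mathcal X$ is an algebra closed under conjugation, because $H^4(\cell)$ is. It embeds in $H^4_xH^4_y$, so it controls all derivatives of order at most two in $L^\infty\cap L^2_xL^\infty_y$. Finally, the inner norm is equivalent to $\|(H_\Gamma(k_0+\e\xi)+C)^2\hat\Psi(\xi)\|_{L^2(\cell)}$. Hence the group generated by the first term in \eqref{lift} is bounded on $\mathcal X$.

Let $\chi^{[2]}(\xi)$ be the second-order Taylor polynomial of $\chi_n(\cdot,k_0+\xi)$. The eigenvalue equation shows that the polynomial
\[
\big(H_\Gamma(k_0+\xi)-E-\xi\cdot\nabla E_n(k_0)-\xi\cdot A\xi\big)\chi^{[2]}(\xi)
\]
contains only terms of degree at least three. By Fredholm's alternative and \eqref{coef}, there is a smooth periodic $\chi_*$ with $(H_\Gamma(k_0)-E)\chi_*=g\chi_n-8\pi a|\chi_n|^2\chi_n$. Set
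\[
\Psi_{\rm app}=\chi^{[2]}(\e D)f+\e^2\chi_*|f|^2f,
\]
with $f$ evaluated at $\tilde x=x-t\nabla E_n(k_0)/\e$. By hypothesis, $U(x)=U(\tilde x)$. So \eqref{eff} implies that the residual in \eqref{lift} is a finite sum of terms $\e^jb(t,\tilde x)b'(y)$, with $j\ge1$, $b$ Schwartz and $b'$ smooth. It is thus $O(\e)$ in $\mathcal X$. Since $\|v^\e(0)\|_2=1+O(\e)$, so is the initial difference $\Psi-\Psi_{\rm app}$. Duhamel's formula, Gronwall's lemma and a continuity argument give $\|\Psi-\Psi_{\rm app}\|_{\mathcal X}\le C\e$ on $[0,T]$. It remains to put $y=x/\e$.
\end{proof}

\section{Homogenization at the bottom of the spectrum}\label{s4}

In this section $F=F_N(t)$ is the solution in the weighted representation, $g=g(\lambda)$, and $h_*=-\diverg(A_1\nabla)+U$. Conservation of energy and the identity $\frac d{dt}\|x_1F\|^2=4\im\la x_1F,\nabla_1F\ra$ give
\begin{equation}\label{apri}
\|\nabla_1F\|+\|W_{12}^{1/2}F\|\le C,\qquad\|x_1F(t)\|\le C(1+|t|).
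\end{equation}

\subsection{The hierarchy in weak form}
For compactly supported $\alpha,\beta\in H^2(\R^{3\ell})$ we have
\begin{equation}\label{bbgky}
i\frac d{dt}\la\beta^\dagger F,\alpha^\dagger F\ra=R(\alpha,\beta)-\overline{R(\beta,\alpha)},
\end{equation}
where
\[
R(\alpha,\beta)=\Big\la\alpha\otimes\beta^\dagger F,\Big(\sum_{j\le\ell}h_j+\frac1N\sum_{i<j\le\ell}W_{ij}+\frac{N-\ell}N\sum_{j\le\ell}W_{j,\ell+1}\Big)F\Big\ra .
\]
Indeed, the part of $H_N$ which acts only on the last $N-\ell$ variables cancels.

A \emph{test product} is a function $\alpha=\alpha_1^\e\otimes\dots\otimes\alpha_\ell^\e$, with $\alpha_j\in C_c^\infty$ corrected as in Lemma \ref{test}. For these we abbreviate $\alpha[u]=\prod_j\la\alpha_j,u\ra$. Integrating first in $x_j$, we see that $\|W_{j,\ell+1}^{1/2}(\alpha\otimes\Xi)\|\le C\|\Xi\|$ for all $\Xi$. Hence, by \eqref{apri},
\begin{equation}\label{Rb}
|\la\alpha\otimes\Xi,W_{j,\ell+1}F\ra|\le C\|\Xi\|,\qquad|R(\alpha,\beta)|\le C\|\beta\|,
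\end{equation}
for a test product $\alpha$ and arbitrary $\beta$. The second sum in $R$ contributes only $O(1/N)$.

So $\la\beta^\dagger F,\alpha^\dagger F\ra$ is uniformly Lipschitz in $t$ for test products. By the Arzel\`a-Ascoli theorem and Section \ref{s2.3}, along a subsequence $F_N(t)$ has an envelope law $\sP_t$ for every $t$. The map $t\mapsto\sP_t$ is weakly continuous, and $\int\|u\|^2_\Sigma d\sP_t$ is locally bounded.

The next lemma is where the scattering problem enters.

\begin{lemma}\label{coll}
Let $\alpha,\beta$ be test products with $\ell\ge2$, and let $\tau\in C_c^1(\R)$. Then
\[
\int\tau\,\la\alpha\otimes\beta^\dagger F,W_{12}F\ra\,dt\longrightarrow g\iint\tau\,\overline{\beta[u]}\,\la\alpha_1\alpha_2,u^2\ra\prod_{j\ge3}\la\alpha_j,u\ra\,d\sP_t\,dt .
\]
\end{lemma}

\begin{proof}
Fix an integer $\mu\ge1$. We apply \eqref{bbgky} to $\alpha^\sharp=\eta(x_1,x_2)\alpha$ and $\beta$. By \eqref{eta}, $\|\alpha^\sharp\|\le C\mu^{-1/4}$. Therefore the left-hand side, integrated against $\tau$, is $O(\mu^{-1/4})$. So is $R(\beta,\alpha^\sharp)$, by \eqref{Rb}.

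Consider $R(\alpha^\sharp,\beta)$, and put $\Xi=\beta^\dagger F$. For every pair $(i,j)\ne(1,2)$ which occurs there,
\[
\|W_{ij}^{1/2}(\alpha^\sharp\otimes\Xi)\|\le C\mu^{-1/4}.
\]
To see this, integrate $\eta^2$ in one of the variables $x_1,x_2$ which does not belong to the pair, and then integrate $W_{ij}$ in a variable of $\alpha$. By \eqref{apri}, all these interaction terms are $O(\mu^{-1/4})$. For the others, \eqref{om} gives, with $\nabla=(\nabla_1,\nabla_2)$,
\[
\Big(\sum_{j\le\ell}h_j+\frac1NW_{12}\Big)\alpha^\sharp=(W_{12}-\mu\eta)\alpha+\eta\sum_{j\le\ell}h_j\alpha-2\nabla\eta\cdot\nabla\alpha .
\]
The middle term has norm $O(\mu^{-1/4})$. In the last one we integrate by parts:
\[
-\la(\nabla\eta\cdot\nabla\alpha)\otimes\Xi,F\ra=\la\eta\nabla\alpha\otimes\Xi,\nabla F\ra-\la\eta(\cL_1+\cL_2)\alpha\otimes\Xi,F\ra .
\]
This is $O(\mu^{-1/4})$ by Lemma \ref{test}. Altogether, uniformly in $N$,
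\begin{equation}\label{soft}
\int\tau\,\la\alpha\otimes\beta^\dagger F,W_{12}F\ra\,dt=\int\tau\,\la\beta^\dagger F,(\mu\eta\alpha)^\dagger F\ra\,dt+O(\mu^{-1/4}).
\end{equation}

For fixed $\mu$, the kernels $\mu\eta\,m_\e\otimes m_\e$ are bounded in $L^2_{\rm loc}(\R^6)$, with uniformly exponential decay in $x-y$. We may pass to a further subsequence along which they converge weakly, for each $\mu$. They are invariant under simultaneous translations by $\e\Gamma$, so the limit has the form $S_\mu(x-y)$. By Lemma \ref{corr} and Proposition \ref{cont},
\[
0\le S_\mu\le C\mu Y_\mu,\qquad\int S_\mu=g .
\]
By \eqref{lim}, the integral on the right of \eqref{soft} converges to the claimed expression with $g\la\alpha_1\alpha_2,u^2\ra$ replaced by
\[
\iint S_\mu(x-y)\,(\overline{\alpha_1}u)(x)\,(\overline{\alpha_2}u)(y)\,dx\,dy .
\]
This quantity is bounded on the unit sphere, and it tends to $g\la\alpha_1\alpha_2,u^2\ra$ as $\mu\to\infty$. Dominated convergence finishes the proof.
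\end{proof}

\begin{proposition}\label{liou}
Let $X(u)=-i(h_*u+g|u|^2u)$. For every polynomial $\mathcal P$ in finitely many of the quantities $\la\zeta,u\ra$, $\zeta\in C_c^\infty$, and their conjugates,
\[
\frac d{dt}\int\mathcal P\,d\sP_t=\int D\mathcal P(u)[X(u)]\,d\sP_t
\]
in the sense of distributions.
\end{proposition}

\begin{proof}
By phase invariance, it suffices to treat $\mathcal P=\overline{\beta[u]}\alpha[u]$ for two test products of the same length. We pass to the limit in \eqref{bbgky}. The one-body terms converge by Lemma \ref{test} and \eqref{lim}. It remains to consider $\la\alpha\otimes\beta^\dagger F,W_{j,\ell+1}F\ra$.

Let $(e_b)\subset C_c^\infty$ be an orthonormal basis of $L^2$, and let $P_r$ project on its first $r$ elements. Let $P_r^\e=\sum_{b\le r}|e_b^\e\ra\la e_b^\e|$ on $\mathfrak h$, acting in $x_{\ell+1}$. Expanding the square and using \eqref{lim}, we find
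\[
\|(1-P_r^\e)\beta^\dagger F\|^2\longrightarrow\int|\beta[u]|^2\,\|(1-P_r)u\|_2^2\,d\sP_t .
\]
The right-hand side is bounded and tends to zero as $r\to\infty$. By \eqref{Rb}, we may therefore replace $\beta^\dagger F$ by
\[
P_r^\e\beta^\dagger F=\sum_{b\le r}e_b^\e\otimes(\beta\otimes e_b^\e)^\dagger F .
\]
Lemma \ref{coll} applies to each summand, after a permutation of variables. The resulting limit is
\[
g\int\overline{\beta[u]}\,\la\alpha_jP_ru,u^2\ra\prod_{i\ne j}\la\alpha_i,u\ra\,d\sP_t .
\]
As $r\to\infty$, $\la\alpha_jP_ru,u^2\ra\to\la\alpha_j,|u|^2u\ra$. The convergence is dominated by $C\|u\|_4^2\le C\|u\|_{H^1}^{3/2}$, which is integrable.
\end{proof}

\subsection{Identification of the limit}

\begin{lemma}\label{supp}
Suppose that the $F_N$ lie in the spectral subspace $\{\cH\le\kappa\}$ and have envelope law $\sP$. Then $\|\nabla u\|_2^2\le C_0(\kappa+1)$ for $\sP$-almost every $u$.
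\end{lemma}

\begin{proof}
Let $(Z_b)\subset C_c^\infty(\R^3;\mathbb C^3)$ be an orthonormal basis of $L^2(\R^3;\mathbb C^3)$. Put $\xi_b=\diverg Z_b$ and $B=\sum_{b\le r}|\xi_b\ra\la\xi_b|$ on $\mathfrak h$. Since $m-1$ is the divergence of a periodic field,
\[
\int\overline{\xi_b}\,v\,m_\e=-\int\overline{Z_b}\cdot\nabla v+O(\e)\|v\|_{H^1}.
\]
By Bessel's inequality, $0\le B\le C_0(h+1)$ for large $N$, with $C_0$ independent of $r$.

Let $s_\ell$ be the supremum of $\la F,B_1\cdots B_\ell F\ra$ over symmetric unit vectors in $\{\cH\le\kappa\}$. This subspace is invariant under $\cH+1$, so the Cauchy-Schwarz inequality gives, for such $F$,
\[
\re\la B_1\cdots B_\ell F,(\cH+1)F\ra\le(\kappa+1)s_\ell .
\]
We bound the left-hand side from below. The terms of $\cH+1$ which involve one of the first $\ell$ particles contribute $O_{r,\ell,\kappa}(1/N)$ in total, because $h^{1/2}B$ and $W_{ij}^{1/2}B_i$ are uniformly bounded. All other terms are nonnegative and commute with $B_1\cdots B_\ell$. So the left-hand side is at least $C_0^{-1}\la F,B_1\cdots B_{\ell+1}F\ra-O(1/N)$.

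By induction, $\limsup_Ns_\ell\le(C_0(\kappa+1))^\ell$. Hence, by \eqref{lim},
\[
\int\Big(\sum_{b\le r}|\la Z_b,\nabla u\ra|^2\Big)^\ell d\sP\le(C_0(\kappa+1))^\ell .
\]
Take $\ell$-th roots, let $\ell\to\infty$, and then let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We show that $\sP_t=(\cT_t)_\#\sP_0$, say for $0\le t\le T$.

First assume that $F_N$ lies in $\{\cH\le\kappa\}$. Choose $(\zeta_b)\subset C_c^\infty$ dense in $\Sigma$, and use the real and imaginary parts of $\la\zeta_b,u\ra$ as coordinates. These are bounded on the sphere, so Proposition \ref{liou} extends to smooth cylinder functions. By Lemma \ref{supp}, all $\sP_t$ live in one ball of $H^1$. On this ball the components of $X$ are bounded, and its image in $\R^{\mathbb N}$ is compact.

The superposition principle now represents $\sP_t$ by weakly continuous curves in this ball which solve \eqref{eff} in distributions. By the bound on $\int\|u\|_\Sigma^2d\sP_t$, almost every curve starts in $\Sigma$ and belongs to $L^2(0,T;\Sigma)$. Lemma \ref{nls} gives the claim.

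In general, take $\vartheta\in C_c^\infty(-1,1)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[0,\frac12]$. For large integers $\kappa$, let $F_N^\kappa$ be the normalization of $\vartheta(\cH/\kappa)F_N$. Then $\|F_N^\kappa-F_N\|\le C\kappa^{-1/2}$ at all times. Moreover, $F_N^\kappa$ satisfies \eqref{hyp} uniformly in $\kappa$. For the second bound in \eqref{hyp}, write $\vartheta(\cH/\kappa)$ as an integral of the operators $e^{isH_N/(\kappa N)}$ against a Schwartz function of $s$, and use \eqref{apri}.

Along a diagonal subsequence we get laws $\sP_t^\kappa=(\cT_t)_\#\sP_0^\kappa$. Their moments converge to those of $\sP_t$ as $\kappa\to\infty$. The integrals $\int\|u\|^2_\Sigma d\sP^\kappa_t$ are uniformly bounded, and balls of $\Sigma$ are compact in $L^2$. Hence $\sP_t^\kappa\to\sP_t$ weakly as measures on $L^2$. Since $\cT_t$ is continuous on these balls, $\sP_t=(\cT_t)_\#\sP_0$.

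Multiplying $\tilde\gamma_N^{(\ell)}(t)$ on both sides by $\chi_\e^{\otimes\ell}$ gives \eqref{conv}. If the data are condensed in $\chi_\e f_I$, then $\int|\la f_I,u\ra|^2d\sP_0=1$ for every subsequential law. So $\sP_0$ is carried by the phase orbit of $f_I$, and the whole sequence converges.
\end{proof}

\section{Stability of the condensate in an arbitrary band}\label{s5}

From now on all spaces are unweighted, and $g_0=8\pi a$. The following estimate does not use periodicity.

\begin{proposition}\label{main}
Let $K,T>0$ and $L\ge1$. Let $h=-\Delta+Q$, with $Q$ real and $\|Q\|_\infty\le KL^2$. Let $\varphi\in C([0,T];H^2)$ be a normalized solution of $i\partial_t\varphi=h\varphi+g_0|\varphi|^2\varphi$, with
\[
\|\nabla^j\varphi(t)\|_{L^2\cap L^\infty}\le KL^j\qquad(j=0,1,2).
\]
Let $\gamma_N^{(1)}(t)$ be the density matrix of the evolution of $\varphi(0)^{\otimes N}$ under $H=\sum h_j+\sum_{i<j}w_N(x_i-x_j)$. Then
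\[
1-\la\varphi(t),\gamma_N^{(1)}(t)\varphi(t)\ra\le C(w,K,T)\,L^2N^{-1/96},\qquad0\le t\le T .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{one}, the proposition applies with $L=1/\e$, after multiplying $\varphi$ by a time-dependent phase. Now use the standard inequality
\[
\|\gamma^{(\ell)}_N-|\varphi\ra\la\varphi|^{\otimes\ell}\|_{\rm tr}\le C\sqrt\ell\,\big(1-\la\varphi,\gamma_N^{(1)}\varphi\ra\big)^{1/2}
\]
and the $L^2$ estimate in Lemma \ref{one}.
\end{proof}

The rest of the section proves Proposition \ref{main}. We may assume that $N$ is large. Implicit constants depend only on $w,K,T$. We write $\cH=H/N$, and $E=\la\varphi,h\varphi\ra+\frac{g_0}2\|\varphi\|_4^4$ for the conserved energy of $\varphi$.

We use the corrector \eqref{om} with $m=1$ and $1\le\mu\le N^2$. It is then a radial function of $x-y$, namely $\omega=(-2\Delta+\mu)^{-1}(w_N(1-\omega))$. Put $\eta=N\omega$ and $S=\mu\eta\ge0$. This formula, the energy identity for \eqref{om}, and Lemma \ref{corr} give
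\begin{equation}\label{facts}
\begin{gathered}
\|\eta\|_1\lesssim\mu^{-1},\qquad\|\eta\|_2\lesssim\mu^{-1/4},\qquad\|\nabla\eta\|_1\lesssim\mu^{-1/2},\qquad\|\nabla\eta\|_2^2\lesssim N,\\
\int S=\int W(1-\omega)=g_0+O(\sqrt\mu/N),\qquad\int|x|S\lesssim\mu^{-1/2}.
\end{gathered}
\end{equation}
By the maximum principle, $1-\omega\ge1-\omega^0(N\cdot)\ge c>0$, with $\omega^0$ as in the proof of Proposition \ref{cont}.

\subsection{Preparation of the data}

\begin{lemma}\label{prep}
There is a symmetric unit vector $\psi_I$ with
\[
\|\psi_I-\varphi(0)^{\otimes N}\|\lesssim N^{-1/10},\qquad\|(\cH-E)\psi_I\|\lesssim L^2N^{-1/10}.
\]
\end{lemma}

\begin{proof}
Take $\mu=N^{6/5}$ and $\varphi=\varphi(0)$. Let $\psi_I$ be the normalization of the Jastrow state $J\varphi^{\otimes N}$, where $J=\prod_{i<j}(1-\omega_{ij})$. Since $0\le1-J\le\min(1,\sum\omega_{ij})$,
\[
\|(1-J)\varphi^{\otimes N}\|^2\lesssim N^2\|\omega\|_1\lesssim N^{-1/5}.
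\]
Let $b=|\nabla\omega|$. By \eqref{om} and Leibniz' rule, $|(\cH-E)J\varphi^{\otimes N}|\le|T_1|+|T_2|+CT_3+CT_4$, where
\begin{align*}
T_1&=\Big(\frac1N\sum h_j-\la\varphi,h\varphi\ra\Big)\varphi^{\otimes N},&
T_2&=\Big(\frac1{N^2}\sum_{i<j}\frac{S_{ij}}{1-\omega_{ij}}-\frac{g_0}2\|\varphi\|_4^4\Big)\varphi^{\otimes N},\\
T_3&=\frac1N\sum_{i\ne j}b_{ij}|\nabla_i\varphi^{\otimes N}|,&
T_4&=\frac1N\sum_{i,j,l\text{ distinct}}b_{ij}b_{il}|\varphi^{\otimes N}| .
\end{align*}
Clearly $\|T_1\|\lesssim L^2N^{-1/2}$. Under the product measure $|\varphi^{\otimes N}|^2$, the bracket in $T_2$ has mean $O(L\mu^{-1/2}+\sqrt\mu/N)$. This follows from \eqref{facts} and $\int S\omega\lesssim\sqrt\mu/N$. Its variance is $O(N^{-1}+N^{-2}\|S\|_2^2)=O(N^{-1/5})$.

For the last two terms, we expand the squares and sort them by the number of distinct indices. Young's inequality gives
\begin{align*}
\|T_3\|^2&\lesssim L^2N^{-2}\big(N^4\|b\|_1^2+N^2\|b\|_2^2\big)\lesssim L^2N^{-1},\\
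\|T_4\|^2&\lesssim N^{-2}\big(N^6\|b\|_1^4+N^4\|b\|_1^2\|b\|_2^2+N^3\|b\|_2^4\big)\lesssim N^{-1}.\qedhere
\end{align*}
\end{proof}

By unitarity it suffices to prove the proposition for $\psi=e^{-itH}\psi_I$. The second bound in Lemma \ref{prep} holds for $\psi$ at all times. In particular,
\begin{equation}\label{ap2}
\|\nabla_1\psi\|+\|W_{12}^{1/2}\psi\|\lesssim L,\qquad\|\mathcal D\psi\|\lesssim L^2,\qquad\mathcal D:=\nabla_1\cdot\nabla_2+\tfrac12w_N(x_1-x_2).
\end{equation}
The bound on $\mathcal D\psi$ comes from \cite{ESY1}, and we recall the argument. Let $k_j=-\Delta_j+\frac12\sum_{i\ne j}w_N(x_i-x_j)$, so that $\|\sum k_j\psi\|\lesssim NL^2$. By symmetry, $\re\la k_1\psi,k_2\psi\ra\lesssim L^4$. Put $a_j=-\Delta_j+\frac12w_N(x_1-x_2)$ for $j=1,2$. The function $k_1-a_1\ge0$ commutes with $a_2\ge0$, and likewise with the indices exchanged. Hence
\[
\re\la k_1\psi,k_2\psi\ra\ge\re\la a_1\psi,a_2\psi\ra .
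\]
Let $r=x_1-x_2$, let $\xi$ be dual to $(x_1+x_2)/2$, and put $a_0=-\Delta_r+\frac12w_N(r)$. For fixed $\xi$, the right-hand side equals
\[
\|(a_0+\tfrac14\xi^2)\psi\|^2-\|\xi\cdot\nabla_r\psi\|^2\ \ge\ \|(a_0-\tfrac14\xi^2)\psi\|^2=\|\mathcal D\psi\|^2 .
\]

\subsection{Counting the excitations}
From here on we fix
\[
\nu=N^{-1/12},\qquad\mu=\nu^{-6},\qquad\Lambda=\nu^{-23/4}.
\]
Thus $\|\eta\|_2\lesssim\nu^{3/2}$, $\|S\|_2\lesssim\nu^{-9/2}$, $N^{-1/2}=\nu^6$ and $(\nu N)^{-1}=\nu^{11}$.

Let $p=|\varphi(t)\ra\la\varphi(t)|$, $q=1-p$, $\cN=\sum_jq_j$ and $\cN'=\sum_{j\ge3}q_j$. Fix a smooth nonincreasing $\theta$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$, and put $M(s)=\int_0^s\theta^2$. Define
\[
\mathcal M(t)=\Big\la\psi,M\Big(\frac\cN{\nu N}\Big)\psi\Big\ra,\qquad\Phi=\theta\Big(\frac\cN{\nu N}\Big)\psi,\qquad\tilde\Phi=\theta\Big(\frac{\cN'}{\nu N}\Big)\psi .
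\]
Since $\min(s,1)\le M(s)\le2$ and $s\theta(s)^2\le M(s)$ for $s\ge0$, we have
\begin{equation}\label{count}
\|q_1\psi\|^2\le\mathcal M,\qquad\mathcal M(0)\lesssim N^{-1/5},\qquad\|q_1\Phi\|^2\le\nu\mathcal M\le2\nu .
\end{equation}
Proposition \ref{main} therefore follows from Gronwall's lemma once we show that
\begin{equation}\label{goal}
|\mathcal M'|\lesssim\mathcal M+L^2\nu^{1/8}.
\end{equation}

\begin{lemma}\label{deriv}
We have
\[
\nu\mathcal M'=-2\im\la p_1\Phi,(S_{12}-g_0|\varphi(x_1)|^2)q_1\Phi\ra+O(L^2\nu^{3/2}).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z=(1-\frac1N)W_{12}-g_0|\varphi(x_1)|^2-g_0|\varphi(x_2)|^2$. The equations for $\psi$ and $\varphi$ give $\mathcal M'=N\im\la M(\frac\cN{\nu N})\psi,\mathcal Z\psi\ra$. By Taylor's formula,
\[
M\Big(\frac\cN{\nu N}\Big)=M\Big(\frac{\cN'+2}{\nu N}\Big)-\frac{p_1+p_2}{\nu N}\,\theta^2\Big(\frac{\cN'}{\nu N}\Big)+p_1B+p_2B',
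\]
with $\|B\|+\|B'\|\lesssim(\nu N)^{-2}$. Functions of $\cN'$ commute with $\mathcal Z$, and $\|W_{12}^{1/2}p_1\|\lesssim1$. Hence, by \eqref{ap2},
\[
\nu\mathcal M'=-2\im\la p_1\tilde\Phi,(W_{12}-g_0|\varphi(x_1)|^2)\tilde\Phi\ra+O(L\nu^{11}).
\]
The term with $|\varphi(x_2)|^2$ has disappeared because it commutes with $p_1$.

Next we replace $W$ by $S$. The vector $\tilde\Phi$ also satisfies \eqref{ap2}. Write $\Theta=p_1\tilde\Phi=\varphi(x_1)\Xi(x_2,\dots,x_N)$, where $\|\Xi\|\le1$ and $\|\nabla_2\Xi\|\lesssim L$. By \eqref{om},
\[
2\mathcal D(\eta_{12}\Theta)=(W-S)_{12}\Theta+2\nabla_1\eta_{12}\cdot(\nabla_2-\nabla_1)\Theta+2\eta_{12}\nabla_1\cdot\nabla_2\Theta .
\]
Take the scalar product with $\tilde\Phi$. Move $\mathcal D$ onto $\tilde\Phi$, and integrate by parts in $x_1$ in the term with $\nabla_1\eta$. In all resulting error terms, $\eta_{12}$ multiplies a bounded function of $x_1$. So
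\[
|\la\Theta,(W-S)_{12}\tilde\Phi\ra|\lesssim L^2\|\eta\|_2\lesssim L^2\nu^{3/2}.
\]
Finally, $\|\Phi-\tilde\Phi\|\lesssim\nu^{11}$ and $\|p_1S_{12}\|\lesssim\|S\|_2\lesssim\nu^{-9/2}$, so we may replace $\tilde\Phi$ by $\Phi$. The part with $p_1$ on both sides is real.
\end{proof}

We shall use an elementary inequality. If $\Psi$ is symmetric in $n$ of its variables and $s\in L^2(\R^3)$, then, summing over these variables,
\begin{equation}\label{cre}
\Big\|\frac1n\sum_j|s\ra\la\varphi|_j\Psi\Big\|^2\le\|s^\dagger\Psi\|^2+\frac1n\|s\|_2^2\|\Psi\|^2 .
\end{equation}
The two terms bound the off-diagonal and the diagonal part of the expanded square, respectively.

Insert $p_2+q_2=1$ on both sides of the scalar product in Lemma \ref{deriv}. The term with $p_2$ on both sides is at most
\[
\|S*|\varphi|^2-g_0|\varphi|^2\|_\infty\lesssim L\nu^3 .
\]
Since $\|S_{12}^{1/2}p_1\|\lesssim1$, we also have
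\[
|\la p_1q_2\Phi,S_{12}q_1p_2\Phi\ra|+|\la p_1q_2\Phi,|\varphi(x_1)|^2q_1q_2\Phi\ra|\lesssim\|q_1\Phi\|^2 .
\]
For the pair term, symmetry gives
\[
\la p_1p_2\Phi,S_{12}q_1q_2\Phi\ra=\Big\la\frac1{N-1}\sum_{j\ge2}q_jS_{1j}p_jp_1\Phi,\ q_1\Phi\Big\ra .
\]
Apply \eqref{cre} at fixed $x_1$, with $s=q(S(x_1-\cdot)\varphi)$, and then Young's inequality in $x_1$. This yields
\begin{equation}\label{pair}
|\la p_1p_2\Phi,S_{12}q_1q_2\Phi\ra|\lesssim\|q_1\Phi\|\big(\|q_1\Phi\|+N^{-1/2}\|S\|_2\big)\lesssim\nu\mathcal M+\nu^3 .
\end{equation}
In view of \eqref{count}, the estimate \eqref{goal} is reduced to the bound
\begin{equation}\label{cubic}
|\la q_2\Phi,p_1S_{12}q_1q_2\Phi\ra|\lesssim L^2\nu^{9/8}.
\end{equation}

\subsection{The cubic term}
The energy is not coercive on the whole Hilbert space. It does, however, control the low-frequency kinetic energy of the excitations in $\Phi$, whose number is at most $2\nu N$. Let $\Pi$ be the Fourier projection onto frequencies at most $\Lambda$.

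\begin{lemma}\label{kin}
We have $\|\nabla_1\Phi\|\lesssim L$ and $\|\nabla_1\Pi_1q_1\Phi\|\lesssim L\nu^{1/4}$.
\end{lemma}

\begin{proof}
We first bound the energy of $\Phi$ from above. Abbreviate $\theta_\cN=\theta(\frac\cN{\nu N})$. Then
\[
\theta_\cN=\theta\Big(\frac{\cN'+2}{\nu N}\Big)+p_1B_1+p_2B_2,
\]
where $B_1$ is a function of $\cN-q_1$, $B_2$ is a function of $\cN'$, and both have norm $O(\nu^{11})$. Together with \eqref{ap2}, this gives $\|\nabla_1\Phi\|+\|W_{12}^{1/2}\Phi\|\lesssim L$. It also gives
\[
\la\Phi,[\cH,\theta_\cN]\psi\ra=\la\Phi,[h_1+\tfrac{N-1}{2N}W_{12},\theta_\cN]\psi\ra=O(L^2\nu^{11}).
\]
By Lemma \ref{prep}, therefore,
\begin{equation}\label{up}
\la\Phi,(\cH-E)\Phi\ra=\la\theta_\cN\Phi,(\cH-E)\psi\ra+O(L^2\nu^{11})=O(L^2\nu^{6/5}).
\end{equation}

For the lower bound, put $G=p_1p_2\Phi$ and $\Omega=\sum_{j\ge2}\omega_{1j}p_1p_j\Phi$. Inequality \eqref{cre} at fixed $x_1$ gives
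\[
\|\Omega\|\lesssim\|\eta\|_1+N^{-1/2}\|\eta\|_2\lesssim\nu^6 .
\]
In the same way, the off-diagonal part of $\|\nabla_1\Omega\|^2$ is at most $C(\|\nabla\eta\|_1+L\|\eta\|_1)^2\lesssim L^2\nu^6$. Write $\omega=\omega_{12}$, $w_N=w_N(x_1-x_2)$ and $\nabla=(\nabla_1,\nabla_2)$. By symmetry,
\[
\|\nabla_1(\Phi+\Omega)\|^2\le\|\nabla_1\Phi\|^2+\frac{N-1}2\Big(2\re\la\nabla\Phi,\nabla(\omega G)\ra+\|\nabla(\omega G)\|^2\Big)+CL^2\nu^6 .
\]
We integrate by parts and use \eqref{om}, keeping derivatives off $\omega$ in the remainders. This gives
\begin{align*}
\la\nabla\Phi,\nabla(\omega G)\ra&=\la\Phi,(w_N(1-\omega)-\mu\omega)G\ra+O(L^2\|\omega\|_2),\\
\|\nabla(\omega G)\|^2&\le\la G,w_N\omega(1-\omega)G\ra+O(L^2\|\omega\|_2^2).
\end{align*}
On the other hand, $\|w_N^{1/2}(\Phi-(1-\omega)G)\|^2\ge0$ means that
\[
\la\Phi,w_N\Phi\ra\ge2\re\la\Phi,w_N(1-\omega)G\ra-\la G,w_N(1-\omega)^2G\ra .
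\]
Combining the last three displays, we obtain
\begin{multline*}
\la\Phi,\cH\Phi\ra\ge\|\nabla_1(\Phi+\Omega)\|^2+\la\Phi,Q_1\Phi\ra\\
+\tfrac{N-1}N\Big(\re\la\Phi,S_{12}G\ra-\tfrac12\la G,W_{12}(1-\omega)G\ra\Big)-CL^2\nu^{3/2}.
\end{multline*}
We now evaluate the right-hand side up to $O(L^2\nu^{1/2})$, using $\|q_1\Phi\|+\|\Omega\|\lesssim\nu^{1/2}$. Since $\|\Delta_1p_1\|\lesssim L^2$, the first two terms give
\[
\|\nabla_1(q_1\Phi+\Omega)\|^2+\la\varphi,h\varphi\ra\|\Phi\|^2 .
\]
By \eqref{facts}, \eqref{pair} and $\|p_1S_{12}p_1\|\lesssim1$, each of the last two scalar products gives $g_0\|\varphi\|_4^4\|\Phi\|^2$. Thus
\[
\la\Phi,(\cH-E)\Phi\ra\ge\|\nabla_1(q_1\Phi+\Omega)\|^2-CL^2\nu^{1/2}.
\]
Comparison with \eqref{up} shows that $\|\nabla_1(q_1\Phi+\Omega)\|\lesssim L\nu^{1/4}$. Finally, $\|\nabla_1\Pi_1\Omega\|\le\Lambda\|\Omega\|\lesssim\nu^{1/4}$.
\end{proof}

\begin{proof}[Proof of \eqref{cubic}]
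Let $\Psi=\Pi_2q_2\Phi$, which is symmetric in the variables other than $x_2$. We have $\|q_2\Phi-\Psi\|\lesssim L/\Lambda$ and $\|S\|_2/\Lambda\lesssim\nu^{5/4}$. So it suffices to estimate $\la\Psi,p_1S_{12}q_1\Psi\ra$.

Suppose that a vector is obtained from $\Phi$ by an operator acting only on $x_1$. It is then symmetric in $x_2,\dots,x_N$, and $\sum_{j\ge2}q_j\le2\nu N$ on it. Applying $q_2$ therefore reduces its norm by a factor $C\nu^{1/2}$. With Lemma \ref{kin}, we get
\begin{gather*}
\|\Psi\|\lesssim\nu^{1/2},\qquad\|q_1\Psi\|\lesssim\nu,\qquad\|\nabla_2\Psi\|\lesssim L\nu^{1/4},\\
\|\nabla_1\Pi_1q_1\Psi\|\lesssim L\nu^{3/4},\qquad\|(1-\Pi_1)q_1\Psi\|\lesssim L/\Lambda .
\end{gather*}

Write $S=S^\flat+\diverg Z$. Here $S^\flat$ contains the frequencies of $S$ below $\nu^{-1/4}$, and $Z=\nabla\Delta^{-1}(S-S^\flat)$ is real. Since $\hat S$ is bounded,
\[
\|S^\flat\|_2\lesssim\nu^{-3/8},\qquad\|Z\|_{H^{-1}}\lesssim\nu^{1/8},\qquad\|Z\|_2\lesssim\|S\|_2 .
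\]
The contribution of $S^\flat$ is at most $C\|\Psi\|\|S^\flat\|_2\|q_1\Psi\|\lesssim\nu^{9/8}$. For the rest, we integrate by parts in $x_2$:
\begin{equation}\label{ly}
\la\Psi,p_1(\diverg Z)_{12}q_1\Psi\ra=\la\nabla_2\Psi,p_1Z_{12}q_1\Psi\ra+\la q_1Z_{12}p_1\Psi,\nabla_2\Psi\ra .
\end{equation}
The norm of $p_1Z_{12}q_1\Psi$ is that of $\int Z(x_1-x_2)\overline{\varphi(x_1)}\,q_1\Psi\,dx_1$. Splitting $q_1\Psi$ by $\Pi_1$, and using the duality of $H^{-1}$ and $H^1$ in $x_1$, we find
\[
\|p_1Z_{12}q_1\Psi\|\lesssim\|Z\|_{H^{-1}}L\nu^{3/4}+\|Z\|_2L/\Lambda\lesssim L\nu^{7/8}.
\]
In the last term of \eqref{ly}, symmetry allows us to replace $q_1Z_{12}p_1\Psi$ by the average of $q_jZ_{j2}p_j\Psi$ over $j\ne2$. By \eqref{cre} at fixed $x_2$, the norm of this average is at most
\[
\|p_1Z_{12}q_1\Psi\|+CN^{-1/2}\|Z\|_2\lesssim L\nu^{7/8}.
\]
So both terms in \eqref{ly} are $O(L\nu^{7/8}\cdot L\nu^{1/4})=O(L^2\nu^{9/8})$. This proves \eqref{cubic}, and with it \eqref{goal} and Proposition \ref{main}.
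\end{proof}

\begin{remark}
The hypothesis that $\nabla E_n(k_0)=0$ or $U=0$ is used only in Lemma \ref{one}, where $U(x)$ has to be identified with its value in the moving frame. Proposition \ref{main} applies to any solution of \eqref{gp} with bounded $U$ which obeys the stated bounds. Other one-body approximations with such bounds therefore carry over to the many-body dynamics whenever $N\e^{192}\to\infty$.
\end{remark}

\end{document}
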